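\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\tsp}{\operatorname{tsp}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Constant-Factor Approximation for Vehicle Routing with Non-Uniform Speeds and Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Heterogeneous Vehicle Routing, a fleet of vehicles with individual speeds and capacities has to supply a set of clients from a depot and finish as early as possible. G{\o}rtz, Molinaro, Nagarajan, and Ravi gave a constant-factor approximation for the case in which all capacities are equal, leaving the case of non-uniform capacities open. In that case, the classic lower bounds can underestimate the optimum by an arbitrary factor. We give deterministic constant-factor approximations for arbitrary speeds and capacities in any metric. The factor is $65$ if each client must be served in a single visit. If deliveries may be split, the factor is $98$, and it holds even if each vehicle has a hard limit on its number of tours. Neither algorithm exceeds any capacity. Our approach builds on a scheme from location routing, in which trees are cut into clusters and the clusters are assigned by rounding a linear program.
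\end{abstract}

\section{Introduction}\label{sec:intro}

Delivery fleets rarely consist of identical vehicles. A carrier supplying a city from one warehouse may operate trucks, vans, and cargo bikes side by side, and its largest vehicles need not be its fastest. Routing such fleets has been studied in operations research for four decades; see \citet{Golden84} and the survey by \citet{Koc16}. We consider the objective of minimizing the \emph{makespan}, the time at which the last vehicle is back at the depot.

The standard way to approximate a capacitated routing problem is to cut a short tree or tour into pieces that fit into a vehicle and then to distribute the pieces. This requires knowing the size of a piece before knowing who will serve it. Accordingly, the constant-factor approximation of \citet{GMNR16} for vehicles of different speeds assumes one common capacity, and it leaves open whether a constant factor is possible without this assumption. The recent improvement by \citet{Li26} makes the same assumption. In this paper, we remove it.

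\subsubsection*{Structure of this paper}
We first define the problem, review earlier work, and state our results. Section~\ref{sec:bounds} derives the lower bounds. Section~\ref{sec:algorithm} gives the algorithm for split deliveries, and Section~\ref{sec:variants} treats unsplit deliveries. Section~\ref{sec:conclusions} lists some remaining questions.

\subsection{Formal Problem Definition}

An instance of \emph{Heterogeneous Vehicle Routing (HVR)} consists of a depot $r$, a set $C$ of clients with positive integer demands $d(v)$, and rational, symmetric distances $c \geq 0$ on $C \cup \{r\}$ that obey the triangle inequality. There is a set $K = \{1, \dots, k\}$ of vehicles. Vehicle $i$ has a rational speed $s_i > 0$, a positive integer capacity $u_i$, and a \emph{tour limit} $t_i \in \{1, 2, \dots\} \cup \{\infty\}$.

A \emph{tour} starts at $r$, delivers nonnegative amounts to a sequence of clients, and returns to $r$. A solution specifies a collection of tours for each vehicle such that
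\begin{enumerate}
\item every client $v$ receives $d(v)$ units in total,
\item every tour of vehicle $i$ delivers at most $u_i$ units,
\item vehicle $i$ makes at most $t_i$ tours.
\end{enumerate}
The goal is to minimize $\max_{i \in K} L_i / s_i$, where $L_i$ is the total length of the tours of vehicle $i$. We assume that a solution exists and write $\OPT$ for the optimal makespan. Numbers are encoded in binary, and identical tours may be listed once, with a multiplicity.

We abbreviate $c(v) := c(r, v)$ and $d(X) := \sum_{v \in X} d(v)$. Clients located at the depot can be served for free with the capacity and tours that remain at the end, so we assume $c(v) > 0$ for all $v \in C$. For $X \subseteq C$, let $\tsp(X)$ be the minimum length of a closed walk through $X \cup \{r\}$.

\subsubsection*{Split and unsplit deliveries}
We call the problem above \emph{split HVR}. In \emph{unsplit HVR}, each client must receive its whole demand from one tour.

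\subsubsection*{Tour limits}
In the model of \citet{GMNR16}, vehicles may reload arbitrarily often, that is, $t \equiv \infty$. The case $t \equiv 1$ is the fixed-fleet model, in which every vehicle leaves the depot once. With finite limits, the total capacity of the fleet may equal the total demand, so an algorithm cannot afford to waste any of it.

\subsection{Previous Results on Approximating Heterogeneous Vehicle Routing and Related Problems}

An \emph{$\alpha$-approximation algorithm} runs in polynomial time and returns a feasible solution of value at most $\alpha \OPT$.

\subsubsection*{Identical vehicles}
For minimizing total length, tour partitioning gives constant factors for split deliveries \citep{HRK85} and unsplit deliveries \citep{AG87}; these factors were improved by \citet{BTV23}. \citet{FHK78} used tour splitting for the makespan objective. \citet{DJK20} obtained a constant factor for min-max tree cover with a common hard bound on the number of clients per tree.

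\subsubsection*{Non-uniform speeds}
\citet{GMNR16} gave the first constant factors for vehicles with arbitrary speeds and either no capacity or a common one. They group clients by their distance from the depot, decompose a spanning tree that respects these groups, and schedule the parts using the rounding of \citet{LST90}. \citet{Li26} lowered the factors to $6$ without capacities, and to $7.965$ (split) and $9.743$ (unsplit) with a common capacity. We are not aware of an earlier constant factor for arbitrary speeds and capacities, with or without tour limits.

\subsubsection*{Location routing}
Our starting point is the algorithm of \citet{CDM23} for location routing with capacitated facilities. It cuts a spanning tree into clusters and shows that an assignment LP can distribute the clusters among facilities of different capacities, although they were formed without regard to those capacities. Rounding the LP adds at most one cluster to each facility. The result is a bifactor approximation that slightly exceeds facility capacities.

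\subsection{Our Contribution}

We give a $65$-approximation for unsplit HVR with $t \equiv \infty$ (Theorem~\ref{thm:unsplit}) and a $98$-approximation for split HVR with arbitrary tour limits (Theorem~\ref{thm:split}). This settles the case of non-uniform capacities for both types of delivery. For unsplit HVR with finite tour limits, even deciding feasibility is NP-hard. There we obtain the factor $98$ while overloading each tour by at most the largest demand (Corollary~\ref{cor:bifactor}). For a common capacity and no tour limits, the factors of \citet{Li26} remain much better than ours.

The algorithm for split deliveries follows the scheme of \citet{CDM23}, with vehicles in the role of facilities. Two changes make this possible. First, clusters cut from a single spanning tree may scatter demand that a large, slow vehicle could have served on a short tour. We cut the clusters from a sequence of trees instead, so that the heaviest clusters hold as much demand as any tour of comparable length. This clustering does not depend on the fleet. Second, our rounding also adds one cluster per vehicle in each distance class, but it leaves the delivered amounts unchanged. The additional cluster thus costs travel time and no capacity.

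For unsplit deliveries, not every client fits into every vehicle, and we reverse the order of the steps. We first round an assignment LP and then form clusters from the clients of vehicles that are consecutive in the order of capacity.

\section{Radial and Ring Lower Bounds}\label{sec:bounds}

For a target makespan $\tau$, let $B_i := \tau s_i$ be the \emph{budget} of vehicle $i$. We derive conditions that each vehicle satisfies in any solution of makespan at most $\tau$.

\subsection{Radial Lower Bound}

The first bound is that of \citet{HRK85}, applied to a single vehicle.

\begin{lemma}\label{lem:radial}
Suppose that vehicle $i$ travels at most $B_i$ and delivers $z(v)$ units to each client $v$. Then $2c(v) \leq B_i$ whenever $z(v) > 0$, and $\sum_{v \in C} 2c(v) z(v) \leq u_i B_i$.
\end{lemma}

\begin{proof}
Every client $v$ on a tour of length $\ell$ has $2c(v) \leq \ell$. This gives the first statement. It also shows that the tour contributes at most $u_i \ell$ to the sum.
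\end{proof}

\subsection{Ring Lower Bound}

Like \citet{GMNR16}, we group clients by distance. For $a \in \mathbb{Z}$, let $R_a := 2^a$ and call
\[
C_a := \{v \in C : R_a/2 < c(v) \leq R_a\}
\]
the \emph{ring} of \emph{radius} $R_a$. The algorithms only process the at most $|C|$ nonempty rings. Vehicle $i$ \emph{reaches} ring $a$ if $R_a \leq B_i$. By Lemma~\ref{lem:radial}, a vehicle that keeps its budget delivers only to rings that it reaches. Moreover,
\begin{equation}\label{eq:geometric}
\sum_{a :\, R_a \leq B_i} R_a \leq 2B_i.
\end{equation}
The next lemma shows that serving the rings separately loses only a constant factor for every single vehicle.

\begin{lemma}\label{lem:rings}
Every $X \subseteq C$ satisfies $\sum_a \tsp(X \cap C_a) \leq 4 \tsp(X)$.
\end{lemma}

\begin{proof}
Traverse a shortest closed walk through $X \cup \{r\}$ at unit speed, starting at $r$. Let $\eta(\xi)$ be the distance from the depot at time $\xi$, interpolated linearly along each edge. By the triangle inequality, $\eta$ is $1$-Lipschitz. For a time interval $J$, let $\lambda_a(J)$ be the measure of $\{\xi \in J : R_a/2 < \eta(\xi) \leq R_a\}$.

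Fix a ring $a$ that meets $X$, let $R := R_a$, and shortcut the walk to $(X \cap C_a) \cup \{r\}$. Let $v, w$ be consecutive nodes of the result, and let $J$ be the time interval between their visits. We claim that
\begin{equation}\label{eq:charge}
c(v, w) \leq 2\lambda_{a-1}(J) + \lambda_a(J) + \lambda_{a+1}(J).
\end{equation}
If $\eta$ stays in $(R/4, 2R]$ on $J$, the right-hand side is at least the length of $J$, and the claim holds. Otherwise, split $J$ at a time $\xi$ with $\eta(\xi) \notin (R/4, 2R]$. We show that the part between $v$ and $\xi$ contributes at least $c(v)$ to the right-hand side. This is trivial for $v = r$, so let $v \in C_a$.
\begin{itemize}
\item If $\eta(\xi) \leq R/4$, then $\eta$ descends from $c(v)$ to $R/4$, which contributes at least $(c(v) - R/2) + 2 \cdot R/4 = c(v)$.
\item If $\eta(\xi) > 2R$, then $\eta$ climbs from $R$ to $2R$, which contributes at least $R \geq c(v)$.
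\end{itemize}
By symmetry, the other part contributes at least $c(w)$. Since $c(v, w) \leq c(v) + c(w)$, this proves \eqref{eq:charge}. Summing over all consecutive pairs and all rings counts each moment of the walk with weight at most $2 + 1 + 1$.
\end{proof}

We model closed walks within a ring by the usual cut relaxation. Let $P_a$ be the set of pairs $(x, y)$, where $x \in [0, 1]^{C_a}$ and $y$ is a nonnegative vector on the edges of the complete graph on $C_a \cup \{r\}$, such that
\[
y(\delta(A)) \geq 2x(v) \qquad \text{for all } A \subseteq C_a \text{ and } v \in A.
\]
Here $\delta(A)$ is the set of edges leaving $A$. We write $c(y) := \sum_e c(e) y(e)$. Every $X \subseteq C_a$ yields a point of $P_a$ in which $x$ is the indicator vector of $X$ and $c(y) = \tsp(X)$. The constraints can be separated by minimum cut computations, so the linear programs below are solvable in polynomial time.

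\subsection{Approximation Gap for Aggregated Lower Bounds}

For identical vehicles without tour limits, it is enough to aggregate such conditions over the fleet. This gives the lower bounds
\begin{equation}\label{eq:classic}
\frac{\max_v 2c(v)}{\max_i s_i}, \qquad \frac{\tsp(C)}{\sum_i s_i}, \qquad \frac{\sum_v 2c(v) d(v)}{\sum_i s_i u_i}
\end{equation}
on $\OPT$. Two different capacities already make them too weak.

\begin{lemma}
For every $m \in \mathbb{N}$, there is an instance of split HVR with unit speeds and $t \equiv \infty$ in which all three bounds in \eqref{eq:classic} are at most $2$, but $\OPT \geq m$.
\end{lemma}

\begin{proof}
Take $m$ clients of demand $m$, at distance $1$ from the depot and $2$ from each other. There is one vehicle of capacity $m^2$, and there are $m$ vehicles of capacity $1$. The three bounds are $2$, $2m/(m+1)$, and $2m/(m+1)$. In time less than $m$, the large vehicle visits fewer than $m/2$ clients, and each small vehicle delivers less than $m/2$ units. Together they deliver less than the total demand $m^2$.
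\end{proof}

In this example, the large vehicle has the capacity and the small vehicles have the time. Our linear programs therefore impose both requirements on the same assignment.

\section{Approximation Algorithm}\label{sec:algorithm}

This section proves the following result.

\begin{theorem}\label{thm:split}
There is a deterministic $98$-approximation algorithm for split HVR with arbitrary speeds, capacities, and tour limits. All amounts delivered in its solution are integers.
\end{theorem}

\subsubsection*{Overview}
Step~1 partitions each ring into clusters that can be visited at a cost proportional to the radius of the ring. Step~2 assigns the clusters to vehicles fractionally, and then rearranges the assignment so that each vehicle delivers the same amount to few clusters. Step~3 joins the clusters of each vehicle and inserts returns to the depot.

\subsection{Step 1: Clustering}

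We use the following consequence of an arborescence packing theorem of \citet{BFJ95}, in the polynomial-time weighted version of \citet{PS15}.

\begin{fact}\label{fact:trees}
Given a rational point $(x, y) \in P_a$, one can compute in polynomial time a probability distribution on polynomially many trees $T$ with $r \in V(T) \subseteq C_a \cup \{r\}$ such that $\mathbb{E}[c(T)] \leq c(y)$ and $\Pr[v \in V(T)] \geq x(v)$ for all $v \in C_a$.
\end{fact}

The cited theorem applies to a weighted digraph in which every node other than $r$ has at least as much entering as leaving weight. It packs a convex combination of $r$-arborescences into the weights, covering each node $v$ to an extent of at least the minimum of $1$ and the $r$-$v$-connectivity. Fact~\ref{fact:trees} follows by replacing each edge $e$ with two opposite arcs of weight $y(e)/2$.

\subsubsection*{Candidate trees}
Fix a nonempty ring $a$, and let $R := R_a$ and $n := |C_a|$. For each $j \in \{1, \dots, n\}$, solve
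\begin{equation}\label{lp:trees}
\max \Big\{ \sum_{v \in C_a} d(v) x(v) \;:\; (x, y) \in P_a,\ c(y) \leq jR/2 \Big\}
\end{equation}
and apply Fact~\ref{fact:trees} to an optimal solution. Let $\cT$ consist of all trees obtained in this way, the trivial tree $\{r\}$, and the star joining $r$ to all of $C_a$. We write $d(T)$ for the total demand of the clients in a tree $T$.

\subsubsection*{Clustering}
Let $H := \lceil \log_2 n \rceil$. For $h = 0, \dots, H$, let $T_h$ be a tree of maximum demand among the trees in $\cT$ of length at most $2^h R$. The star has length at most $nR$, so $T_H$ contains all of $C_a$. Double the edges of each $T_h$, and concatenate the resulting Euler tours at $r$ in the order $T_0, \dots, T_H$. For $m = 1, 2, \dots$, the clients first visited at a position in $[4R(m-1), 4Rm)$ of this walk form a cluster. Let $\cS_a$ be the set of nonempty clusters.

Concatenating trees of geometrically growing length is a technique from the minimum latency problem \citep{Blum94}, as is the use of trees that are only good on average \citep{ALW08,PS15}.

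\subsubsection*{Notation}
For an integer $j \geq 0$, let $\varphi_a(j)$ be the total demand of the $j$ heaviest clusters in $\cS_a$, with $\varphi_a(j) = d(C_a)$ for $j \geq |\cS_a|$. Linear interpolation extends $\varphi_a$ to a concave, nondecreasing function on $[0, \infty)$.

\begin{lemma}\label{lem:clustering}
The procedure computes in polynomial time a partition $\cS_a$ of $C_a$ with the following properties.
\begin{enumerate}
\item[(i)] For each $S \in \cS_a$, it yields a closed walk through $S \cup \{r\}$ of length at most $6R_a$.
\item[(ii)] If $X \subseteq C_a$ and $\tsp(X) \leq jR_a/2$ for an integer $j \geq 1$, then $d(X) \leq \varphi_a(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The clients of a cluster lie on a stretch of the walk of length at most $4R$. Joining the first and the last of them to the depot adds at most $2R$. This proves~(i).

The walk completes $T_h$ by position $2R(2^0 + \dots + 2^h) < 4R \cdot 2^h$. Hence the clients of $T_h$ lie in at most $2^h$ clusters, and $d(T_h) \leq \varphi_a(2^h)$. We deduce that
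\begin{equation}\label{eq:tree}
d(T) \leq \varphi_a\big(2c(T)/R\big) \qquad \text{for all } T \in \cT.
\end{equation}
This is clear for the trivial tree. Any other tree contains $r$ and a client, so $c(T) > R/2$. The smallest integer $h \geq 0$ with $c(T) \leq 2^h R$ therefore satisfies $2^h < 2c(T)/R$. Since $d(T) \leq d(T_{\min\{h, H\}}) \leq \varphi_a(2^h)$, we obtain \eqref{eq:tree}.

Now let $X$ and $j$ be as in (ii). If $j > n$, then $\varphi_a(j) = d(C_a)$ and we are done. Otherwise, the value of \eqref{lp:trees} is at least $d(X)$. For a tree $T$ drawn from the corresponding distribution, \eqref{eq:tree} and Jensen's inequality give
\[
d(X) \leq \mathbb{E}[d(T)] \leq \varphi_a\big(2\,\mathbb{E}[c(T)]/R\big) \leq \varphi_a(j). \qedhere
\]
\end{proof}

\subsection{Step 2: Assignment}\label{sec:assignment}

The following lemma serves both to show that our LP is feasible and to round its solution.

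\begin{lemma}\label{lem:windows}
Let $a$ be a nonempty ring and let $I \subseteq K$. For $i \in I$, let $m_i$ be a positive integer and let $D_i \geq 0$. Suppose that $\sum_{i \in I} D_i = d(C_a)$ and
\begin{equation}\label{eq:hall}
\sum_{i \in J} D_i \leq \varphi_a\Big(\sum_{i \in J} m_i\Big) \qquad \text{for all } J \subseteq I.
\end{equation}
Then the demand of the clusters in $\cS_a$ can be divided among the vehicles in $I$ so that vehicle $i$ serves exactly $D_i$ units, in at most $m_i + 1$ clusters. The division can be computed in time polynomial in the input size and $\sum_{i \in I} m_i$.
\end{lemma}

We give the proof at the end of this subsection.

\subsubsection*{The assignment LP}
Let $\cS := \bigcup_a \cS_a$, and let $R(S) := R_a$ for $S \in \cS_a$. The variable $x(S, i) \geq 0$ is the fraction of the demand of cluster $S$ served by vehicle $i$. It is fixed to $0$ unless $R(S) \leq B_i$. The constraints are
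\begin{equation}\label{lp:assignment}
\begin{aligned}
\sum_{i \in K} x(S, i) &= 1 && \forall S \in \cS, \\
\sum_{S \in \cS} R(S)\, x(S, i) &\leq 12 B_i && \forall i \in K, \\
\sum_{S \in \cS} R(S)\, d(S)\, x(S, i) &\leq u_i B_i && \forall i \in K, \\
\sum_{S \in \cS} d(S)\, x(S, i) &\leq t_i u_i && \forall i \in K \text{ with } t_i < \infty.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:feasible}
LP \eqref{lp:assignment} is feasible for $\tau = \OPT$.
\end{lemma}

\begin{proof}
Let $X_i$ be the set of clients that receive a positive amount from vehicle $i$ in an optimal solution. Then $\tsp(X_i) \leq B_i$. Fix a nonempty ring $a$, and let $I$ be the set of vehicles with $X_i \cap C_a \neq \emptyset$. All of them reach the ring. For $i \in I$, let $D_i$ be the amount that $i$ delivers to $C_a$, and let
\[
m_i := \lceil 2 \tsp(X_i \cap C_a) / R_a \rceil.
\]
For nonempty $J \subseteq I$, the set $X := \bigcup_{i \in J} (X_i \cap C_a)$ has $d(X) \geq \sum_{i \in J} D_i$. Concatenating closed walks at the depot shows that $\tsp(X) \leq \sum_{i \in J} m_i R_a / 2$. Thus Lemma~\ref{lem:clustering}(ii) implies \eqref{eq:hall}.

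Apply Lemma~\ref{lem:windows} in each ring, and let $x(S, i)$ be the resulting fractions. The first constraint holds by construction. For the second, note that $m_i + 1 \leq 2\tsp(X_i \cap C_a)/R_a + 2$. Lemma~\ref{lem:rings} and \eqref{eq:geometric} therefore give
\[
\sum_{S \in \cS} R(S)\, x(S, i) \leq \sum_{a :\, R_a \leq B_i} \big(2 \tsp(X_i \cap C_a) + 2R_a\big) \leq 8B_i + 4B_i.
\]
Each vehicle delivers the same amount to each ring as in the optimal solution. This implies the fourth constraint. It also implies the third, by Lemma~\ref{lem:radial} and because $R_a < 2c(v)$ for $v \in C_a$.
\end{proof}

The set of variables fixed to $0$ changes only at the polynomially many values $\tau_0 = R_a / s_i$. For each such value, we fix the variables as for $\tau_0$, treat $\tau \geq \tau_0$ as a variable, and minimize it subject to \eqref{lp:assignment}. By Lemma~\ref{lem:feasible}, the best outcome is a value $\tau \leq \OPT$ together with a feasible solution $x$ for that value.

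\subsubsection*{Rounding the assignment}
A vehicle may hold small fractions of many clusters in $x$, and it cannot afford to visit them all. For each nonempty ring $a$, define
\[
m_{ia} := \Big\lceil \sum_{S \in \cS_a} x(S, i) \Big\rceil, \qquad D_{ia} := \sum_{S \in \cS_a} d(S)\, x(S, i),
\]
and let $I$ be the set of vehicles with $m_{ia} > 0$. For $J \subseteq I$, the numbers $\sum_{i \in J} x(S, i)$ with $S \in \cS_a$ lie in $[0, 1]$ and add up to at most $\sum_{i \in J} m_{ia}$. Under these restrictions, the demand served is largest when the heaviest clusters are taken in full. Hence \eqref{eq:hall} holds, and the algorithm applies Lemma~\ref{lem:windows}. This takes polynomial time because $m_{ia} \leq |C|$.

Afterwards, vehicle $i$ still delivers $D_{ia}$ units to ring $a$. Let $\cS(i)$ be the set of clusters that it now serves. By the second constraint of \eqref{lp:assignment} and by \eqref{eq:geometric},
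\begin{equation}\label{eq:rounded}
\sum_{S \in \cS(i)} R(S) \leq \sum_{a :\, R_a \leq B_i} R_a \Big(2 + \sum_{S \in \cS_a} x(S, i)\Big) \leq 16 B_i.
\end{equation}

It remains to prove Lemma~\ref{lem:windows}. Condition \eqref{eq:hall} is a majorization condition. The induction below is modeled on the classical exchange argument for majorization \citep{HLP34}, a form of which is also used in preemptive scheduling \citep{GS78}.

\begin{proof}[Proof of Lemma~\ref{lem:windows}]
Let $N := \sum_{i \in I} m_i$. Condition \eqref{eq:hall} for $J = I$ shows that there are at most $N$ clusters. List their demands as $p_1 \geq \dots \geq p_N \geq 0$, padding with zeros. We use induction on $|I|$ to prove the statement for every such list whose prefix sums $\varphi(j) := p_1 + \dots + p_j$ satisfy \eqref{eq:hall} and $\varphi(N) = \sum_{i \in I} D_i$.

If there is only one vehicle, it takes the whole list. Otherwise, choose any $i \in I$ and let $m := m_i < N$. Consider the window sums
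\[
\omega_q := p_q + \dots + p_{q+m-1}, \qquad q = 1, \dots, N - m + 1.
\]
Condition \eqref{eq:hall} for $\{i\}$ gives $\omega_1 \geq D_i$. The same condition for $I \setminus \{i\}$ gives $\omega_{N-m+1} = \varphi(N) - \varphi(N - m) \leq D_i$. Hence there is an index $q \leq N - m$ with $\omega_q \geq D_i \geq \omega_{q+1}$. Let $\Delta := D_i - \omega_{q+1}$, so that $0 \leq \Delta \leq p_q - p_{q+m}$. Vehicle $i$ takes the entries $q+1, \dots, q+m$ in full and $\Delta$ units of entry $q$. These are $D_i$ units from at most $m + 1$ clusters.

Delete the $m$ exhausted entries and replace $p_q$ with $p_q - \Delta$. The new list has $N - m$ entries, and it is still sorted because $p_q - \Delta \geq p_{q+m}$. Its prefix sums are
\[
\varphi'(j) =
\begin{cases}
\varphi(j) & \text{if } j < q, \\
\varphi(j + m) - D_i & \text{if } j \geq q.
\end{cases}
\]
Let $J \subseteq I \setminus \{i\}$ and $j := \sum_{i' \in J} m_{i'}$. The inequality $\sum_{i' \in J} D_{i'} \leq \varphi'(j)$ follows from \eqref{eq:hall} for $J$ if $j < q$, and from \eqref{eq:hall} for $J \cup \{i\}$ if $j \geq q$. The total of the list has dropped by exactly $D_i$, so the induction hypothesis applies to $I \setminus \{i\}$.
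\end{proof}

\subsection{Step 3: Constructing Tours}

The amount that a vehicle delivers to a cluster is divided among the clients of the cluster in proportion to their demands. Vehicle $i$ visits the clusters in $\cS(i)$ in order of nonincreasing radius. It follows the walks from Lemma~\ref{lem:clustering}(i), skipping intermediate visits to the depot. Whenever it has delivered another $u_i$ units and has more to deliver, it drives to the depot, reloads, and returns to the same client. Visits without a delivery are then shortcut.

\subsubsection*{Analysis}
All demands are met, and no tour exceeds its capacity. Vehicle $i$ makes $\lceil \sum_a D_{ia} / u_i \rceil$ tours, which is at most $t_i$ by the fourth constraint of \eqref{lp:assignment}.

Without the reloading detours, the vehicle travels at most $6 \cdot 16 B_i = 96 B_i$ by \eqref{eq:rounded}. A detour from a client in ring $a$ has length at most $2R_a$. The $u_i$ units delivered just before it all went to rings of radius at least $R_a$. We can thus pay for all detours by charging $2R_b / u_i$ to each unit delivered to ring $b$. By the third constraint of \eqref{lp:assignment}, the total charge is
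\[
\frac{2}{u_i} \sum_b R_b D_{ib} \leq 2B_i.
\]
Hence vehicle $i$ travels at most $98 B_i$, and the makespan is at most $98\tau \leq 98 \OPT$.

Each vehicle serves its clients one after the other. All but $O(|C|)$ of its tours are therefore fully loaded round trips to a single client, and their multiplicities can be computed by division. Finally, once the tours are fixed, choosing the delivered amounts is a transportation problem with integer data, in which each group of identical round trips forms one node. We have found a fractional solution to this problem, so an integral one can be computed in polynomial time. This proves Theorem~\ref{thm:split}.

\section{Algorithm Variants for Unsplit Deliveries}\label{sec:variants}

For unit demands, the solution of Theorem~\ref{thm:split} is already unsplit. For general demands, we use the rounding theorem of \citet{LST90} in the following form. It is the kind of rounding that \citet{CDM23} apply to their clusters.

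\begin{fact}\label{fact:rounding}
Given items with nonnegative sizes and a fractional assignment of the items to bins, one can compute in polynomial time an integral assignment within its support such that each bin, after removal of at most one item, holds no more than its fractional load.
\end{fact}

\subsection{Bifactor Approximation with Tour Limits}

With two vehicles and $t \equiv 1$, deciding whether an unsplit solution exists already contains the Partition problem. We therefore relax the capacities.

\begin{corollary}\label{cor:bifactor}
For unsplit HVR with arbitrary tour limits, one can compute in polynomial time unsplit tours of makespan at most $98 \OPT$ that meet all demands and tour limits, such that each tour of vehicle $i$ delivers at most $u_i + \max_{v \in C} d(v)$ units.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:split}, noting that the split optimum is at most the unsplit optimum. If some tour serves only one client, let it deliver that client's whole demand, and remove the client from all other tours. After doing this for every such client and discarding empty tours, polynomially many tours remain. Apply Fact~\ref{fact:rounding} with the other clients as items, their demands as sizes, and the tours serving them as bins. Each client is assigned to a tour that already visits it, so no tour becomes longer.
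\end{proof}

\subsection{Strict Capacities without Tour Limits}

\begin{theorem}\label{thm:unsplit}
There is a deterministic $65$-approximation algorithm for unsplit HVR with arbitrary speeds and capacities and $t \equiv \infty$.
\end{theorem}

We need two more known results. The first combines the analysis of Christofides' algorithm by \citet{Wolsey80} with the parsimonious property of \citet{GB93}, as in \citet{BGSW93}. The second is due to \citet{AG87}. Let $p(v) := 2c(v) d(v)$ for $v \in C$.

\begin{fact}\label{fact:christofides}
Let $Z \subseteq C_a$, and let $y \geq 0$ satisfy $y(\delta(A)) \geq 2$ for all $A \subseteq C_a$ that meet $Z$. Then a closed walk through $Z \cup \{r\}$ of length at most $\frac{3}{2} c(y)$ can be computed in polynomial time.
\end{fact}

\begin{fact}\label{fact:partition}
Let $Z \subseteq C$ with $d(v) \leq u$ for all $v \in Z$. Given a closed walk of length $\ell$ through $Z \cup \{r\}$, one can compute in polynomial time unsplit tours of load at most $u$ that serve $Z$ and have total length at most $\ell + \frac{2}{u} \sum_{v \in Z} p(v)$.
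\end{fact}

\subsubsection*{The assignment LP}
Number the vehicles so that $u_1 \geq \dots \geq u_k$. The variable $x_i(v) \geq 0$ indicates that vehicle $i$ serves client $v$. It is fixed to $0$ unless $d(v) \leq u_i$ and $2c(v) \leq B_i$. The edge vector $y_{ia} \geq 0$ describes the walk of vehicle $i$ in ring $a$. It is fixed to $0$ unless $R_a \leq B_i$. The constraints are
\begin{equation}\label{lp:unsplit}
\begin{aligned}
\sum_{i \in K} x_i(v) &= 1 && \forall v \in C, \\
(x_i|_{C_a},\, y_{ia}) &\in P_a && \forall i \in K \text{ and all nonempty rings } a, \\
\sum_a c(y_{ia}) &\leq 4B_i && \forall i \in K, \\
\sum_{v \in C} p(v)\, x_i(v) &\leq u_i B_i && \forall i \in K.
\end{aligned}
\end{equation}
By Lemmas~\ref{lem:radial} and~\ref{lem:rings}, an optimal unsplit solution yields a feasible point for $\tau = \OPT$. As in Section~\ref{sec:assignment}, now with the breakpoints $R_a / s_i$ and $2c(v) / s_i$, we compute a feasible point for some $\tau \leq \OPT$.

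\subsubsection*{Rounding the assignment}
We begin with a filtering step in the spirit of \citet{LV92}. For each client $v$, let $\mu(v)$ be the smallest index with $\sum_{i \leq \mu(v)} x_i(v) \geq 2/3$. Then $\sum_{i \geq \mu(v)} x_i(v) > 1/3$. Restrict the assignment of $v$ to the vehicles $i \geq \mu(v)$ and rescale it to a total of $1$. Each value grows by a factor of at most $3$.

Apply Fact~\ref{fact:rounding} to this assignment, with sizes $p(v)$. Vehicle $i$ serves its removed client, if there is one, by a round trip. This trip respects the capacity and has length at most $B_i$. Let $X_i$ be the set of the other clients assigned to $i$. With $x$ still denoting the original LP solution, we have
\begin{equation}\label{eq:load}
\sum_{v \in X_i} p(v) \leq 3 u_i B_i,
\end{equation}
and every $v \in X_i$ satisfies
\begin{equation}\label{eq:prefix}
d(v) \leq u_i \qquad \text{and} \qquad \sum_{i' \leq i} x_{i'}(v) \geq 2/3.
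\end{equation}
This assignment is tentative, since $\tsp(X_i)$ may be much larger than $B_i$. However, by \eqref{eq:prefix}, the first $i$ vehicles together can pay for visiting $X_1 \cup \dots \cup X_i$.

\subsubsection*{Clustering}
For each vehicle $i$ and nonempty ring $a$, define the weight
\[
w_{ia} := \frac{9}{4}\, c(y_{ia}) + \frac{2}{u_i} \sum_{v \in X_i \cap C_a} p(v).
\]
It is positive only if $i$ reaches ring $a$. By \eqref{lp:unsplit} and \eqref{eq:load},
\begin{equation}\label{eq:weights}
\sum_a w_{ia} \leq 9B_i + 6B_i = 15 B_i.
\end{equation}

Fix a ring $a$ that still contains an unserved client. Let $W_i := \sum_{i' \leq i} w_{i'a}$, with $W_0 = 0$. Let $g_1$ be the first index $i$ with $W_i > 0$. Given $g_h$, let $g_{h+1}$ be the first index $i$ with $W_i > 2W_{g_h}$. If there is none, set $g_{h+1} := k + 1$ and stop. The clusters
\[
Z_h := \bigcup_{g_h \leq i < g_{h+1}} (X_i \cap C_a),
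\]
some of which may be empty, partition the unserved clients of the ring.

\begin{lemma}\label{lem:groups}
One can compute in polynomial time unsplit tours of load at most $u_{g_h}$ that serve $Z_h$ and have total length at most $2W_{g_h}$.
\end{lemma}

\begin{proof}
Let $j := g_{h+1} - 1$ and $y := \frac{3}{2} \sum_{i \leq j} y_{ia}$. If $A \subseteq C_a$ contains a client $v \in Z_h$, then \eqref{eq:prefix} gives $y(\delta(A)) \geq 3 \sum_{i \leq j} x_i(v) \geq 2$. Fact~\ref{fact:christofides} thus yields a closed walk through $Z_h \cup \{r\}$ of length at most $\frac{9}{4} \sum_{i \leq j} c(y_{ia})$.

Every $v \in Z_h \cap X_i$ satisfies $d(v) \leq u_i \leq u_{g_h}$. Hence Fact~\ref{fact:partition} applies with capacity $u_{g_h}$ and gives tours of total length at most
\[
\frac{9}{4} \sum_{i \leq j} c(y_{ia}) + \sum_{i = g_h}^{j} \frac{2}{u_i} \sum_{v \in X_i \cap C_a} p(v) \leq W_j \leq 2W_{g_h}. \qedhere
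\]
\end{proof}

\subsubsection*{Constructing tours}
Concatenate the tours for $Z_1, Z_2, \dots$ in this order into one walk. Vehicle $i$ takes over the clients served at positions in $(4W_{i-1}, 4W_i]$ of the walk. If there are any, it drives to the first of them, follows the walk to the last of them, reloading at each visit to the depot, and returns. \citet{Li26} cuts a concatenated walk in a similar way, with the vehicles ordered by speed. We do this in every ring.

\subsubsection*{Analysis}
The values $W_{g_h}$ more than double with each step, so the tours for $Z_h$ end by position
\[
2W_{g_1} + \dots + 2W_{g_h} < 4W_{g_h}.
\]
Every client has a positive position, so each client of $Z_h$ is taken over by exactly one vehicle $i$, and this vehicle satisfies $i \leq g_h$. Each resulting tour of vehicle $i$ therefore serves a subset of the clients of one tour of load at most $u_{g_h} \leq u_i$. Thus the solution is unsplit and respects all capacities.

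In ring $a$, vehicle $i$ travels at most $4w_{ia} + 2R_a$, and it does not travel at all if $w_{ia} = 0$. Adding the round trip from the rounding step and using \eqref{eq:weights} and \eqref{eq:geometric}, we bound its total distance by
\[
B_i + \sum_{a :\, R_a \leq B_i} (4w_{ia} + 2R_a) \leq B_i + 60 B_i + 4 B_i = 65 B_i.
\]
The makespan is at most $65\tau \leq 65 \OPT$, and all steps take polynomial time. This proves Theorem~\ref{thm:unsplit}.

\section{Conclusions and Outlook}\label{sec:conclusions}

We have shown that makespan minimization from a single depot admits a constant-factor approximation when both speeds and capacities are arbitrary. With split deliveries, this remains true under hard limits on the number of tours, and one clustering of the clients works for every fleet.

We have not optimized the constants or tested the algorithms computationally. It would be interesting to know how close one can get to the factors known for a common capacity. Our use of rings relies on all vehicles loading at the same place, so capacitated fleets with several depots require a further idea. Finally, the overload in Corollary~\ref{cor:bifactor} depends on the largest demand in the instance. We do not know whether a constant factor is possible with every tour of vehicle $i$ carrying at most $(1 + \varepsilon) u_i$ units.

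\end{document}
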